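\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Stability of large time-dependent Navier--Stokes flow\\ and sharp energy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the linear stability of Navier--Stokes flows in $\R^3$ of arbitrary size and arbitrary dependence on time. Let the basic flow be the sum of any field in $L^\infty(0,\infty;L^p\cap L^\infty)$, $p<3$, and a small field in $L^\infty(0,\infty;L^{3,\infty})$. Then exactly one of two things happens. Either some limit of translates of the flow carries a nonzero ancient linear disturbance of bounded energy, or the linearized evolution obeys the $L^q$-$L^r$ estimates of the Stokes semigroup. In the second case every weak disturbance with small initial energy, or with finite total dissipation, inherits the algebraic decay of its linear part. This holds up to Wiegner's optimal rate $t^{-5/4}$, with no loss if the small critical part is absent. We also obtain a Liouville criterion for flows bounded by $M/(1+|x|)$ with $M$ arbitrary.
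\end{abstract}

\section{Introduction}

Let $V=V(x,t)$ be a solution of the Navier--Stokes system
\[
\partial_tw+w\cdot\nabla w=\Delta w-\nabla\pi+g,\qquad \dv w=0
\]
in $\R^3\times(0,\infty)$. A disturbance $u=w-V$ with the same force $g$ satisfies
\begin{equation}
\partial_tu-\Delta u+P\dv(B_Vu+u\otimes u)=0,\qquad u(0)=u_0,
\label{NS}
\end{equation}
where $P$ is the Helmholtz projection and $B_Vu=V\otimes u+u\otimes V$. We write $T(t,s)$ for the evolution operator of the linearized equation
\begin{equation}
\partial_tu-\Delta u+P\dv(B_Vu)=0.
\label{lin}
\end{equation}
The question is for which $V$, and how fast, the energy of $u$ decays.

For $V=0$ the answer goes back to Kato \cite{Ka}, Schonbek \cite{S} and Wiegner \cite{W}. If the Stokes flow decays like $t^{-\alpha}$ in $L^2$, then $\|u(t)\|_2=O(t^{-\min\{\alpha,5/4\}})$, and $5/4$ cannot be improved in general \cite{MS}. Karch, Pilarczyk and Schonbek \cite{KPS} proved energy stability when $V$ is small in $L^\infty(0,\infty;L^{3,\infty})$; see Bradshaw and Palmer \cite{BP} for other domains. For such small flows Hishida and Schonbek \cite{HS} obtained Wiegner's rate up to an arbitrarily small loss.

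Large flows can be unstable, so smallness has to be replaced by a criterion. In the whole space there is no spectral gap, and the criterion has to produce algebraic decay. For steady flows, eigenvalue criteria are due to Sazonov and Yudovich \cite{SY}, Sazonov \cite{Sa1}, and Deuring and Neustupa \cite{DN}. Sazonov \cite{Sa2} treated time-periodic flows past a body by Wiener--Hopf operators. These works rely on invariance under time translations. Kozono \cite{Ko} allowed large flows in a Serrin class on $(0,\infty)$, which must die out as $t\to\infty$. The lack of a spectral theory for general time dependence is the reason why $V$ is treated as a small perturbation in \cite{HS}. We know of no earlier criterion for large flows that neither recur nor decay.

In this paper we give a necessary and sufficient one. The place of unstable eigenfunctions is taken by ancient solutions of \eqref{lin}, with $V$ replaced by a limit of its translates. If none of bounded energy exists, then $T(t,s)$ decays exactly like the Stokes semigroup, and the optimal nonlinear rates follow. If one exists, then $T(t,s)$ is not uniformly asymptotically stable, at any rate. The criterion holds under the classical energy condition of Serrin \cite{Se}, and in that case the initial disturbance may be arbitrarily large. It is also stable under perturbations of $V$ that are large in norm but small on average. For flows whose $1/|x|$ tail is itself large, one must take limits of dilations as well.

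For a general large flow our nonlinear result is local, in that the initial energy must be small or the total dissipation finite. For large tails we obtain an algebraic rate but not the optimal one.

The use of limit equations is modelled on Favard's theory of almost periodic systems \cite{F} and on the method of limit operators \cite{RRS}. We write \eqref{lin} as a Volterra equation with an integrable operator kernel, and show that its resolvent is bounded unless a sequence of approximate null solutions concentrates somewhere. That step is a variant of the vanishing lemma of P.-L.~Lions \cite{PL}. A commutator with a slowly growing weight then turns boundedness into decay, without loss of exponent. The nonlinear part follows Kato's idea \cite{Ka}, also used in \cite{BP}, that a weak solution eventually becomes small in $L^3$.

Section 2 states the results. Section 3 deals with the evolution operator and its limits, and Section 4 with the linear decay. Large tails are treated in Section 5, and the energy decay for \eqref{NS} in Section 6.

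\section{Main results}

We denote by $\|\cdot\|_q$ and $\|\cdot\|_{q,\infty}$ the norms of $L^q(\R^3)$ and $L^{q,\infty}(\R^3)$, and by $L^2_\sigma$, $H^1_\sigma$ the solenoidal subspaces. All basic flows are measurable and solenoidal, and are extended by zero to $t<0$. We never use that $V$ solves an equation. By the H\"older and Sobolev inequalities in Lorentz spaces,
\begin{equation}
\|B_Vu\|_2\le c_0\|V\|_{3,\infty}\|\nabla u\|_2.
\label{hardy}
\end{equation}

Put $\sigma(q,r)=\frac32(\frac1q-\frac1r)$ and let $0\le\ve\le 1/10$. We say that an evolution operator $T$ on $L^2_\sigma$ satisfies $(E_\ve)$ if, whenever $\ve\le 1/r\le1/q\le1-\ve$,
\begin{equation}
\begin{split}
\|T(t,s)f\|_r&\le C(t-s)^{-\sigma(q,r)}\|f\|_q,\\
\|T(t,s)P\dv F\|_r&\le C(t-s)^{-\frac12-\sigma(q,r)}\|F\|_q
\end{split}
\tag{$E_\ve$}
\end{equation}
for all $t>s\ge0$, $f\in L^2_\sigma\cap L^q$ and $F\in C_0^\infty$. The heat semigroup satisfies $(E_0)$.

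We use the following result, which is \cite[Theorem 2.2 and Proposition 4.5]{HS} combined with interpolation. For $\ve\in(0,1/10]$ there is $\delta(\ve)>0$ such that $(E_\ve)$ holds for every flow that is weak*-continuous in $L^{3,\infty}$ with norm at most $\delta(\ve)$. We may take $c_0\delta(\ve)\le1/4$, and we set $\delta(0)=0$. Our assumption is
\begin{equation}
\begin{split}
&V=V_1+V_2,\qquad V_1\in L^\infty(0,\infty;L^p\cap L^\infty)\ \text{ for some }p<3,\\
&V_2\in C_w([0,\infty);L^{3,\infty}),\qquad \sup_t\|V_2(t)\|_{3,\infty}\le\delta(\ve),
\end{split}
\tag{$A_\ve$}
\end{equation}
with $V_1,V_2$ solenoidal. The size of $V_1$ is arbitrary, and $\delta(\ve)$ does not depend on $V_1$. The field $V_1$ may be located anywhere and may move in any way. For example, a bounded flow with an Oseen wake satisfies $(A_0)$ in the frame where the fluid is at rest at infinity.

A \emph{limit flow} of $V$ is a distributional limit $W$ of $V(x+x_k,t+t_k)$, where $x_k\in\R^3$ and $t_k\to\infty$. An \emph{ancient solution} for $W$ is a solution of \eqref{lin} on $t<0$, with $W$ in place of $V$, such that
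\[
u\in L^\infty(-\infty,0;L^2_\sigma),\qquad \nabla u\in L^2_{loc}((-\infty,0];L^2).
\]
The criterion is
\begin{equation}
\text{no limit flow of $V$ has a nonzero ancient solution.}
\tag{$L$}
\end{equation}
It excludes in particular eigenvalues with nonnegative real part when $V$ is steady, and Floquet multipliers of modulus at least one when $V$ is periodic.

\begin{theorem}\label{T1}
Let $0\le\ve\le1/10$ and assume $(A_\ve)$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition $(L)$ holds.
\item[(b)] The operators $T(t,s)$ are uniformly bounded on $L^2_\sigma$, and there are $q\in(1,2)$ and a function $\omega$ with $\omega(t)\to0$ as $t\to\infty$ such that
\[
\|T(t,s)f\|_2\le\omega(t-s)(\|f\|_q+\|f\|_2),\qquad f\in L^2_\sigma\cap L^q.
\]
\item[(c)] $T$ satisfies $(E_\ve)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus uniform decay at any rate, however slow, implies decay at the Stokes rate. If $V_2=0$, then (c) contains the endpoint bound $\|T(t,s)P\dv F\|_1\le C(t-s)^{-1/2}\|F\|_1$. The lack of this bound causes the loss of exponent in \cite{HS}.
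\end{remark}

Weak solutions are understood as in \cite{HS}. That is, $u\in C_w([0,\infty);L^2_\sigma)$, $\nabla u\in L^2_{loc}([0,\infty);L^2)$, and \eqref{NS} holds on each interval $I=[s,t]$ against all test functions
\begin{equation}
\varphi\in C(I;L^2_\sigma)\cap L^\infty(I;L^{3,\infty}),\quad \nabla\varphi\in L^2(I;L^2),\quad \partial_t\varphi\in L^2(I;(H^1_\sigma)^*).
\label{test}
\end{equation}
We always require the strong energy inequality
\begin{equation}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\,d\tau\le\|u(s)\|_2^2+2\int_s^t\langle B_Vu,\nabla u\rangle\,d\tau
\label{SEI}
\end{equation}
for $s=0$ and almost every $s>0$, and all $t\ge s$.

\begin{theorem}\label{T2}
Assume $(A_\ve)$ and $(L)$, and put $\beta=\frac54-\frac32\ve$. There is $\zeta_0>0$ such that every weak solution with
\begin{equation}
\|u_0\|_2\le\zeta_0\qquad\text{or}\qquad\int_0^\infty\|\nabla u\|_2^2\,dt<\infty
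\label{either}
\end{equation}
satisfies $\|u(t)\|_2\to0$. In the first case also $\sup_t\|u(t)\|_2\le C\|u_0\|_2$. If in addition $\|T(t,0)u_0\|_2=O(t^{-\alpha})$ for some $\alpha>0$, then
\begin{equation}
\|u(t)\|_2=O(t^{-\nu}),\qquad \nu=\min\{\alpha,\beta\},
\label{rate}
\end{equation}
\begin{equation}
\|u(t)-T(t,0)u_0\|_2=O(t^{-\frac14-2\nu}+t^{-\beta}),
\label{diff}
\end{equation}
with an extra factor $\log t$ in \eqref{diff} when the two exponents coincide.
\end{theorem}

For $V_2=0$ we have $\beta=5/4$, which is Wiegner's exponent. The next theorem gives two ways of verifying $(L)$. Let $G(x,t)=e^{-|x|^2-t^2}$.

\begin{theorem}\label{T3}
Assume $(A_\ve)$.
\begin{enumerate}
\item Suppose that for some $\lambda<1$, almost every $t$ and all $\varphi\in H^1_\sigma$,
\begin{equation}
\langle B_{V(t)}\varphi,\nabla\varphi\rangle\le\lambda\|\nabla\varphi\|_2^2.
\label{serrin}
\end{equation}
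Then $(L)$ holds, and the conclusions of Theorem \ref{T2} hold for every weak solution with arbitrary $u_0\in L^2_\sigma$.
\item Suppose that $(L)$ holds, and let $M>0$. There is $d>0$ such that $V_1'+V_2$ satisfies $(L)$ whenever $V_1'$ has norm at most $M$ in $L^\infty(0,\infty;L^p\cap L^\infty)$ and $\|G*(V_1'-V_1)\|_{L^\infty(\R^4)}\le d$.
\end{enumerate}
\end{theorem}

With $V_1=0$, the first part recovers the three-dimensional decay rate of \cite{HS}. With $V=0$, the second shows that a localized flow of any strength is stable if it oscillates or travels fast enough.

Finally, we allow a critical tail of any size:
\begin{equation}
|V(x,t)|\le\frac{M}{1+|x|},\qquad M\text{ arbitrary}.
\label{tail}
\end{equation}
This includes bounded steady or periodic flows that decay like $1/|x|$. After a shift in time, it also includes the large self-similar solutions of Jia and \v Sver\'ak \cite{JS}. Write
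\[
\D F(t)=-\int_{-\infty}^te^{(t-\tau)\Delta}P\dv F(\tau)\,d\tau,\qquad H_W=\D B_W.
\]
A \emph{scaled limit flow} is a distributional limit of $\lambda_kV(\lambda_kx,t_k+\lambda_k^2t)$, with any $\lambda_k>0$ and $t_k\in\R$. For $0<\gamma<2$ the criterion is
\begin{equation}
\begin{gathered}
\text{if $W$ is a scaled limit flow, and $u=H_Wu$ and $|u|\le|x|^{-\gamma}$}\\
\text{on }\R^3\times(-\infty,0],\text{ then }u=0.
\end{gathered}
\tag{$L_\gamma$}
\end{equation}

\begin{theorem}\label{T4}
Assume \eqref{tail}.
\begin{enumerate}
\item Let $0<\gamma<2$, $r=3/\gamma$ and $q=3/(1+\gamma)$. Then $(L_\gamma)$ holds if and only if the solution of $u=H_Vu+\D F$, with $u$ and $F$ vanishing for $t<0$, satisfies
\begin{equation}
\sup_t\|u(t)\|_{r,\infty}\le C\sup_t\|F(t)\|_{q,\infty}
\label{total}
\end{equation}
for all $F\in L^\infty(0,\infty;L^{q,\infty})$.
\item Suppose that $(L_1)$ holds, and that $(L_\gamma)$ holds for some $\gamma\in(3/2,2)$. There are $\zeta_0,a>0$ such that every weak solution with \eqref{either} satisfies $\|u(t)\|_2\to0$. If moreover $u_0\in L^{3/\gamma}$, then $\|u(t)\|_2=O(t^{-a})$.
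\end{enumerate}
\end{theorem}

For $V=0$, \eqref{total} is the estimate of Yamazaki \cite{Y} on which \cite{HS} is built. The first part determines exactly when it survives for a large flow.

\section{Evolution operator}

In this section and the next we assume $(A_\ve)$. We may take $5/2\le p<3$. By \eqref{hardy},
\begin{equation}
\|B_Vu\|_2\le\tfrac14\|\nabla u\|_2+C\|u\|_2.
\label{garding}
\end{equation}
By the theorem of J.-L.~Lions \cite{JL}, for $f\in L^2_\sigma$ and $F\in L^2_{loc}([s,\infty);L^2)$ the problem
\begin{equation}
\partial_tu-\Delta u+P\dv(B_Vu+F)=0,\qquad u(s)=f
\label{forced}
\end{equation}
has a unique solution in $C([s,\infty);L^2_\sigma)\cap L^2_{loc}([s,\infty);H^1)$. We call it the \emph{energy solution}. Its time derivative lies in $L^2_{loc}([s,\infty);(H^1_\sigma)^*)$, and
\begin{equation}
\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C(\|u\|_2^2+\|F\|_2^2).
\label{energy}
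\end{equation}
Only \eqref{garding} and measurability in time are needed here. The case $F=0$ defines $T(t,s)$.

Let $T_0$ be the evolution operator for $V_2$, which satisfies $(E_\ve)$, and let $B_1=B_{V_1}$. Put
\[
Ku(t)=-\int_0^tT_0(t,\tau)P\dv\big(B_1(\tau)u(\tau)\big)\,d\tau.
\]
By Duhamel's formula, $u=T(\cdot,s)f$ satisfies
\begin{equation}
u=T_0(\cdot,s)f+Ku,
\label{volterra}
\end{equation}
where both flows are extended by zero to $t<s$. Since $V_1$ is bounded, the kernel of $K$ has norm $O((t-\tau)^{-1/2})$ on $L^r$ for $\ve\le1/r\le1-\ve$. Hence $(I-K)^{-1}=\sum_jK^j$ converges on every bounded time interval. The issue is whether its norm stays bounded as the interval grows. We set $\X_r=L^\infty(0,\infty;L^r)$ and
\[
\eta=\frac12\Big(\frac1p-\frac13\Big),\qquad \kappa=\frac12+\frac3{2p}=1+3\eta,\qquad \frac1{r_1}=1-\ve-\frac1p\ge\frac12.
\]

\begin{lemma}\label{kernel}
Let $\ve\le1/r\le1/r_1$.
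\begin{enumerate}
\item The kernel of $K$ has norm at most $Ck(t-\tau)$ on $L^r$, where $k(t)=\min\{t^{-1/2},t^{-\kappa}\}$.
\item If $\ve\le1/\rho\le1-\ve$ and $|1/r-1/\rho|\le\eta$, then $K:\X_r\to\X_\rho$ is bounded.
\item If $1/\rho=1/2-\eta$ and $0<h<1$, then
\begin{equation}
\|Kv(t)\|_2\le C\sqrt h\,\sup_\tau\|v(\tau)\|_2+C\int_{\tau<t-h}(t-\tau)^{-1-\frac32\eta}\|v(\tau)\|_\rho\,d\tau.
\label{split}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the kernel as an operator from $L^r$ to $L^\rho$. For $t-\tau\ge1$ we use $V_1\in L^p$ and $(E_\ve)$ with $1/q=1/r+1/p$. This gives the bound
\[
C(t-\tau)^{-\kappa-\sigma(r,\rho)}\le C(t-\tau)^{-1-\frac32\eta}.
\]
For $t-\tau\le1$ we take $q=\min\{r,\rho\}$. Then $B_1:L^r\to L^q$ is bounded, because $V_1\in L^m$ for all $m\ge p$. The kernel is at most $C(t-\tau)^{-\frac12-\frac32\eta}$, and at most $C(t-\tau)^{-1/2}$ if $\rho=r$. This proves the first two parts.

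For \eqref{split}, use the first part with $r=2$ when $t-\tau\le h$. Otherwise use $(E_\ve)$ from $L^q$ to $L^2$ with $1/q=1/\rho+1/p$.
\end{proof}

We fix a standard mollifier $\phi_\mu$ on $\R^3$ of width $\mu$.

\begin{lemma}\label{compact}
Let $I$ be a compact interval. Let $W^k$ be bounded in $L^\infty(I;L^{3,\infty})$ and converge to $W$ in distributions. Let $v_k$ solve the equation in \eqref{forced} on $I$ with flow $W^k$ and with $F_k\to0$ in $L^2(I;L^2)$. Suppose that $v_k$ is bounded in $L^\infty(I;L^2_\sigma)\cap L^2(I;H^1)$. Then a subsequence converges, weakly in $L^2$ at every $t\in I$, to a solution of \eqref{lin} for $W$ in the same class.
\end{lemma}

\begin{proof}
By \eqref{hardy}, $\partial_tv_k$ is bounded in $L^2(I;(H^1_\sigma)^*)$. So a subsequence converges to some $v$ in $C_w(I;L^2_\sigma)$. Then $\phi_\mu*v_k\to\phi_\mu*v$ pointwise and boundedly, while $v_k-\phi_\mu*v_k=O(\mu)$ in $L^2(I;L^2)$. Hence $v_k\to v$ strongly in $L^2_{loc}(\R^3\times I)$. Since $W^k\to W$ weakly in that space, we may pass to the limit in the equation.
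\end{proof}

\begin{lemma}\label{limit}
Every limit flow has the form $W=W_1+W_2$, where $W_j$ is a limit flow of $V_j$. The evolution operator of $W_2$ satisfies $(E_\ve)$. If (b) of Theorem \ref{T1} holds for $V$, it holds for $W$. Every ancient solution for $W$ satisfies
\[
u=K_Wu,
\]
where $K_W$ is defined like $K$, from $W_1$ and $W_2$, with lower limit $-\infty$. Lemma \ref{kernel} holds for $K_W$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the translates of $V_1$ and $V_2$ both converge. By \eqref{energy}, Lemma \ref{compact} and uniqueness, the evolution operators of $W$ and $W_2$ are weak operator limits of translates of $T$ and $T_0$. The estimates pass to the limit by lower semicontinuity, and the proof of Lemma \ref{kernel} uses nothing else.

For an ancient solution, write Duhamel's formula from time $s$ and let $s\to-\infty$. The free term is $O((t-s)^{-1/2})$ in $L^6$, and the integral converges in $L^2$.
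\end{proof}

\section{Decay properties of the linearized flow}

The following proposition is the main step. We state it for a sequence of flows, since Theorem \ref{T3} needs this.

\begin{proposition}\label{blowup}
Let $V^k=V_1^k+V_2$, with $V_1^k$ bounded in $L^\infty(0,\infty;L^p\cap L^\infty)$, and let $K_k$ be the corresponding operators. Suppose that the norm of $(I-K_k)^{-1}$ on $L^\infty(0,S_k;L^2)$ tends to infinity for some $S_k<\infty$. Then there are $x_k$ and $t_k\to\infty$ such that a subsequence of $V^k(x+x_k,t+t_k)$ converges to a flow with a nonzero ancient solution.

In particular, $(L)$ implies that $(I-K)^{-1}$ is bounded on $\X_2$.
\end{proposition}

\begin{proof}
There are $u_k$ and $g_k$ on $(0,S_k)$ with
\[
u_k=g_k+K_ku_k,\qquad\sup_t\|u_k\|_2=1,\qquad\sup_t\|g_k\|_2\to0.
\]
The function $v_k=K_ku_k=u_k-g_k$ is the energy solution of \eqref{forced} for $V^k$, with zero data and $F_k=B_{V_1^k}\,g_k$. Extend it by zero to $t<0$. Then $\sup_t\|v_k\|_2\to1$, and \eqref{energy} gives
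\begin{equation}
\int_{t-1}^t\|\nabla v_k\|_2^2\,d\tau\le C\qquad(t\le S_k).
\label{diss}
\end{equation}

We claim that $v_k$ cannot spread out. Let $1/\rho=1/2-\eta$. Interpolating $v-\phi_\mu*v$ between $L^2$ and $L^6$, and $\phi_\mu*v$ between $L^2$ and $L^\infty$, we get
\[
\|v\|_\rho\le C\mu^{1-3\eta}\|\nabla v\|_2+\|v\|_2^{2/\rho}\|\phi_\mu*v\|_\infty^{1-2/\rho}.
\]
Put $N_k=\sup_{x,t}|\phi_\mu*v_k|$. Since $v_k=K_kv_k+K_kg_k$, the bounds \eqref{split} and \eqref{diss} yield
\[
1-o(1)\le C\sqrt h+C_h\big(\mu^{1-3\eta}+N_k^{1-2/\rho}\big).
\]
Choose first $h$ and then $\mu$ small. It follows that $N_k\ge2c>0$ for large $k$. So there are points with $|(\phi_\mu*v_k)(x_k,t_k)|\ge c$.

Translate these points to the origin and pass to a subsequence along which the flows converge to some $W$. By Lemma \ref{compact} and a diagonal argument, the translates of $v_k$ converge to a solution $v$ for $W$ on $t\le0$. It has bounded energy, and $|(\phi_\mu*v)(0,0)|\ge c$. If a subsequence of $t_k$ were bounded, $v$ would vanish for all sufficiently negative times, and hence identically by uniqueness. Therefore $t_k\to\infty$.

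The last assertion is the case $V^k=V$.
\end{proof}

\begin{proposition}\label{weighted}
Suppose that $(I-K)^{-1}$ is bounded on $\X_2$. Let $\ve\le1/r\le1/r_1$ and $0\le a\le\kappa$. If $u=g+Ku$ and both functions vanish for $t<s$, then
\[
\sup_{t>s}\,(1+t-s)^a\|u(t)\|_r\le C\sup_{t>s}\,(1+t-s)^a\|g(t)\|_r,
\]
with $C$ independent of $s$.
\end{proposition}

\begin{proof}
Take an integer $m\ge1/\eta$. By Lemma \ref{kernel}, $K^m$ maps $\X_r$ to $\X_2$ and $\X_2$ to $\X_r$. The identity
\[
(I-K)^{-1}=\sum_{j<2m}K^j+K^m(I-K)^{-1}K^m
\]
therefore settles the case $a=0$.

For $a>0$ let $w(t)=(1+\theta(t-s))^a$ with $\theta>0$. On functions vanishing for $t<s$, the norm of $wKw^{-1}-K$ in $\X_r$ is at most
\[
C\sup_{t>0}\int_0^tk(t-\tau)\Big[\Big(\frac{1+\theta t}{1+\theta\tau}\Big)^\kappa-1\Big]d\tau.
\]
The part $\tau\ge t/2$ is at most
\[
\int_0^\infty k(y)\min\{2^\kappa,(1+\theta y)^\kappa-1\}\,dy,
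\]
which tends to zero with $\theta$. In the part $\tau\le t/2$ we use $k(t-\tau)\le Ct^{-\kappa}$. If $\theta t\le1$, this part is at most $C\theta t^{2-\kappa}\le C\theta^{\kappa-1}$. If $\theta t\ge1$, it is at most
\[
Ct^{-\kappa}(\theta t)^\kappa\int_0^\infty(1+\theta\tau)^{-\kappa}\,d\tau=C\theta^{\kappa-1}.
\]
Thus $wKw^{-1}-K$ is as small as we wish. Now
\[
(I-K)(wu)=wg+(wKw^{-1}-K)(wu).
\]
For small fixed $\theta$ the last term can be absorbed on each bounded time interval, with a constant independent of the interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (c) implies (b).

\emph{(b) implies (a).} Let $u$ be an ancient solution for a limit flow $W$. By Lemmas \ref{limit} and \ref{kernel}, $u=K_Wu$ is bounded in $L^\rho$, where $1/\rho=1/2+\eta$. For $\ell>0$ write $u(s)=f_1+f_2$ with
\[
f_1=P\big(u(s)\mathbf 1_{\{|u(s)|>\ell\}}\big).
\]
Uniformly in $s$, we have $\|f_1\|_q+\|f_1\|_2\le C_\ell$ and $\|f_2\|_2\le C\ell^{1-\rho/2}$. Since (b) holds for $W$,
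\[
\|u(t)\|_2\le C_\ell\,\omega(t-s)+C\ell^{1-\rho/2}.
\]
Letting $s\to-\infty$ and then $\ell\to0$ gives $u=0$.

\emph{(a) implies (c).} We use (a) only through the boundedness of $(I-K)^{-1}$ on $\X_2$. Let $u=T(\cdot,s)f$. We treat two cases together: $j=0$ with $\|f\|_q=1$, and $j=1$ with $f=P\dv F$ and $\|F\|_q=1$. All constants are uniform in $s$, so we write $s=0$. We must prove
\begin{equation}
\|u(t)\|_r\le Ct^{-j/2-\sigma(q,r)}.
\label{goal}
\end{equation}

Let first $t\le2$. If $\sigma(q,r)<1/2$, the right side of \eqref{goal} is integrable at $t=0$, and \eqref{goal} follows by iterating \eqref{volterra}. The identity $T(t,s)=T(t,\tau)T(\tau,s)$ extends it to all admissible pairs.

Next let $r\ge r_1$, and suppose that $a=j/2+\sigma(q,r)\le\kappa$. Put $g(t)=T_0(t,1)u(1)$ for $t\ge1$. Then $\|g(t)\|_r\le C$ for $t\le2$. For $t\ge2$ we use
\[
g(t)=T_0(t,0)f-\int_0^1T_0(t,\tau)P\dv(B_1u)\,d\tau
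\]
and $\|B_1u(\tau)\|_q\le C\tau^{-j/2}$ to obtain $\|g(t)\|_r\le Ct^{-a}$. Proposition \ref{weighted}, with initial time $1$, gives \eqref{goal}.

The condition $a\le\kappa$ holds in two situations:
\begin{itemize}
\item $r=\max\{q,r_1\}$ and $j=0,1$, because then $\sigma(q,r)\le3/(2p)$;
\item $r\ge q\ge r_1$ and $j=0$, because then $\sigma(q,r)\le3/(2r_1)\le1$.
\end{itemize}
Composing these two estimates at time $t/2$ proves \eqref{goal} whenever $r\ge r_1$.

It remains to treat $q\le r<r_1$. By H\"older's inequality it is enough to take $r=q$. Let $1/\rho=1/q-1/p$, so that $1/10<1/\rho\le1/r_1$. What we have proved gives
\[
\|B_1u(\tau)\|_q\le C\|u(\tau)\|_\rho\le C\tau^{-\frac j2-\frac3{2p}}\qquad(\tau\ge1).
\]
Hence, for $t\ge2$, \eqref{volterra} yields
\[
\|u(t)\|_q\le Ct^{-j/2}+C\int_1^t(t-\tau)^{-1/2}\tau^{-\frac j2-\frac3{2p}}\,d\tau\le Ct^{-j/2},
\]
because $1/2<3/(2p)<1$.
\end{proof}

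\begin{proof}[Proof of Theorem \ref{T3}]
1. Condition \eqref{serrin} is linear in $V$ and invariant under translations, so it passes to limit flows. An ancient solution $u$ therefore has nonincreasing energy, and $\int_{-\infty}^0\|\nabla u\|_2^2\,dt<\infty$. Apply \eqref{split} to $u=K_Wu$, with
\[
\|u\|_\rho\le C\|u\|_2^{1-3\eta}\|\nabla u\|_2^{3\eta}.
\]
By H\"older's inequality in time, the integral in \eqref{split} tends to zero as $t\to-\infty$. Since $h$ is arbitrary, $\|u(t)\|_2\to0$ as $t\to-\infty$, and so $u=0$. Thus $(L)$ holds.

By \eqref{SEI} and \eqref{serrin}, every weak solution has finite total dissipation. So Theorem \ref{T2}, which is proved in Section 6, applies to it.

2. Otherwise there are flows $V^k=V_1^k+V_2$ that violate $(L)$, with $V_1^k$ bounded and $G*(V_1^k-V_1)\to0$ uniformly. By the proof of Theorem \ref{T1}, each $(I-K_k)^{-1}$ is unbounded on $\X_2$. Proposition \ref{blowup} gives a limit $W$ of translates of $V^k$ with a nonzero ancient solution.

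Along a subsequence, the same translates of $V$ converge to a limit flow $W'$, and $G*(W-W')=0$. The Fourier transform of $G$ has no zeros, so $W=W'$. This contradicts $(L)$ for $V$.
\end{proof}

\section{Basic flows with a large critical tail}

In this section we assume \eqref{tail} and fix $\gamma,r,q$ as in the first part of Theorem \ref{T4}. Let $X$ be the space with norm
\[
\|u\|_X=\sup_{x,t}|x|^\gamma|u(x,t)|,
\]
and let $Z=L^\infty_tL^{r,\infty}_x$, so that $X\subset Z$. Yamazaki's estimate (\cite{Y}, or \cite[Lemma 4.1]{HS} and duality) reads
\begin{equation}
\|\D F\|_Z\le C\sup_t\|F(t)\|_{q,\infty}.
\label{yam}
\end{equation}
Hence $\|H_W\|_{Z\to Z}\le C\sup_t\|W\|_{3,\infty}$.

The kernel $\Gamma$ of $e^{t\Delta}P\dv$ obeys $|\Gamma(x,t)|\le C(|x|+\sqrt t)^{-4}$. Since $0<\gamma<2$,
\begin{equation}
\int_0^\infty\!\!\int|\Gamma(x-y,t)|\,|y|^{-1-\gamma}\Big(1+\Big|\log\frac{|x|}{|y|}\Big|\Big)\,dy\,dt\le C|x|^{-\gamma}.
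\label{riesz}
\end{equation}
So $H_W$ is bounded on $X$ whenever $|W|\le M/|x|$. We also note the following fact.

\begin{quote}
$(*)$ For $(x,t)$ in a compact subset of $(\R^3\setminus\{0\})\times\R$, the functions $(y,\tau)\mapsto\Gamma(x-y,t-\tau)|y|^{-1-\gamma}\mathbf 1_{\{\tau<t\}}$ form a compact subset of $L^1(\R^4)$.
\end{quote}

\noindent
Indeed, they depend continuously on $(x,t)$ in $L^1$.

Write $H=H_V$. Since $V$ is bounded, the Volterra series for $(I-H)^{-1}$ converges in $X$ and in $Z$ on bounded time intervals.

\begin{lemma}\label{XZ}
The following are equivalent: $(I-H)^{-1}$ is bounded on $X$; it is bounded on $Z$; the estimate \eqref{total} holds.
\end{lemma}

\begin{proof}
The last two are equivalent by \eqref{yam} and the identity $(I-H)^{-1}=I+(I-H)^{-1}\D B_V$. For the first two it suffices to show that $H^4$ maps $Z$ to $X$, because
\[
(I-H)^{-1}-\sum_{j<4}H^j=(I-H)^{-1}H^4=H^4(I-H)^{-1}.
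\]
Put
\[
\|u\|_{Y_\rho}=\sup_{t,\,R>0}R^{\gamma-3/\rho}\|u(t)\|_{L^\rho(R<|x|<2R)}.
\]
Then $Z\subset Y_1$ and $Y_\infty=X$. We show that $H:Y_\rho\to Y_{\rho'}$ is bounded when $1/\rho'=1/\rho-1/4$.

Let $\|u\|_{Y_\rho}=1$ and fix the shell $R<|x|<2R$. The part of the integral with $R/2<|y|<4R$ and $t-\tau\le R^2$ has $L^{\rho'}$ norm at most
\[
CR^{3/\rho-\gamma-1}\int_0^{R^2}t^{-7/8}\,dt=CR^{3/\rho'-\gamma}.
\]
In the rest, on each dyadic shell $|y|\sim R'$, the kernel is at most $C(\max\{R,R'\}+\sqrt{t-\tau})^{-4}$, and $B_Vu$ has $L^1$ norm at most $CR'^{\,2-\gamma}$. This part is therefore pointwise at most
\[
C\sum_{R'}\max\{R,R'\}^{-2}R'^{\,2-\gamma}\le CR^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, part 1]
By Lemma \ref{XZ} we may work in $X$.

Suppose that $(I-H)^{-1}$ is unbounded. Then there are $u_k=g_k+Hu_k$ on bounded time intervals, with $\|u_k\|_X=1$ and $\|g_k\|_X\to0$. For large $k$ choose $(x_k,t_k)$ with $|x_k|^\gamma|Hu_k(x_k,t_k)|\ge1/2$. Put $\lambda_k=|x_k|$ and
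\[
V_k(x,t)=\lambda_kV(\lambda_kx,t_k+\lambda_k^2t),\qquad \tilde u_k(x,t)=\lambda_k^\gamma u_k(\lambda_kx,t_k+\lambda_k^2t).
\]
By $(*)$, the functions $H_{V_k}\tilde u_k$ are locally equicontinuous on $(\R^3\setminus\{0\})\times(-\infty,0]$. Along a subsequence they converge locally uniformly to some $u$, and so does $\tilde u_k$. We may also assume that $V_k$ converges to a scaled limit flow $W$.

Then $|y|^{1+\gamma}B_{V_k}\tilde u_k$ converges weak* in $L^\infty$ to $|y|^{1+\gamma}B_Wu$, and $(*)$ gives $u=H_Wu$. Moreover $|u|\le|x|^{-\gamma}$, and $|u(x,0)|\ge1/2$ at some point with $|x|=1$. So $(L_\gamma)$ fails.

Conversely, suppose that $(I-H)^{-1}$ is bounded on $X$, and let $W=\lim V_k$ be a scaled limit flow. Let $\varphi$ be bounded, with compact support in $(\R^3\setminus\{0\})\times(-\infty,0]$. From now on we take norms over $t\le0$. By scaling and causality, $\|\varphi\|_X\le C\|(I-H_{V_k})\varphi\|_X$.

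The functions $H_{V_k}\varphi$ vanish before a fixed time and are uniformly $O((1+|x|)^{-2})$. By $(*)$ they converge to $H_W\varphi$ locally uniformly away from $x=0$. Hence they converge in $X$, and
\begin{equation}
\|\varphi\|_X\le C\|(I-H_W)\varphi\|_X.
\label{lower}
\end{equation}

Now let $u=H_Wu$ with $\|u\|_X\le1$. Take $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$, and put $u_R=\chi(R^{-1}\log|x|)\,u$. By \eqref{riesz},
\[
\|(I-H_W)u_R\|_X\le C/R.
\]
Apply \eqref{lower} to $\varphi=\chi(t/S)u_R$. The commutator of $H_W$ with $\chi(t/S)$, applied to $u_R$, has norm at most
\[
C_R\sup_x|x|^\gamma\int_0^\infty\!\!\int_{|y|\le e^R}(|x-y|+\sqrt t)^{-4}\min\{1,t/S\}\,dy\,dt.
\]
This tends to zero as $S\to\infty$. Indeed, the expression is $O(|x|^{\gamma-2})$ for large $|x|$, uniformly in $S$, and it tends to zero uniformly for bounded $x$. Thus $\|u_R\|_X\le C/R$. Letting $R\to\infty$ gives $u=0$.
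\end{proof}

\section{Energy decay of the Navier--Stokes flow}

The first two lemmas use only \eqref{garding} and $V\in L^\infty(0,\infty;L^{3,\infty})$. They therefore hold under either $(A_\ve)$ or \eqref{tail}.

\begin{lemma}\label{small}
For every $\zeta>0$ there is $\zeta_0>0$ such that, for each weak solution with \eqref{either}, the set of $s$ with $\|u(s)\|_3\le\zeta$ has positive measure. If $\|u_0\|_2\le\zeta_0$, this is already true within $(0,1)$, and $\|u(t)\|_2\le C\|u_0\|_2$ for $t\le1$.
\end{lemma}

\begin{proof}
We use $\|u\|_3^2\le C\|u\|_2\|\nabla u\|_2$. By \eqref{SEI}, \eqref{garding} and Gronwall's lemma,
\[
\sup_{t\le1}\|u\|_2^2+\int_0^1\|\nabla u\|_2^2\,dt\le C\|u_0\|_2^2.
\]
This settles the first case. In the second case \eqref{SEI} and \eqref{hardy} show that the energy is bounded, while $\|\nabla u\|_2$ is arbitrarily small on sets of positive measure.
\end{proof}

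\begin{lemma}\label{unique}
Let $u$ be a weak solution, and let \eqref{SEI} hold from the time $s$. Let $U$ be the energy solution of \eqref{forced} with $f=u(s)$ and $F=U\otimes U$, and suppose that $c_0\sup_t\|U\|_{3,\infty}\le1/4$. Then $u=U$ for $t\ge s$.
\end{lemma}

\begin{proof}
The function $U$ belongs to the class \eqref{test}. Add \eqref{SEI} to the energy equality for $U$, and subtract twice the identity for $\langle u,U\rangle$ obtained by testing each equation with the other solution. For $w=u-U$ this gives
\[
\|w(t)\|_2^2+2\int_s^t\|\nabla w\|_2^2\,d\tau\le2\int_s^t\big[\langle B_Vw,\nabla w\rangle+\langle w\cdot\nabla w,U\rangle\big]\,d\tau.
\]
By \eqref{garding} and \eqref{hardy}, the right side is at most $\int_s^t(\frac32\|\nabla w\|_2^2+C\|w\|_2^2)\,d\tau$. Gronwall's lemma gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, $T$ satisfies $(E_\ve)$. Let $\zeta$ be small. By Lemma \ref{small} choose $s>0$ such that \eqref{SEI} holds from $s$ and $f=u(s)$ satisfies $\|f\|_3\le\zeta$. In Steps 1 and 2 we measure time from $s$.

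\emph{Step 1: a small strong solution.} Consider
\begin{equation}
U(t)=T(t,0)f-\int_0^tT(t,\tau)P\dv(U\otimes U)\,d\tau.
\label{mild}
\end{equation}
The operator $T(t,\tau)P\dv$ has norm $O((t-\tau)^{-3/4})$ from $L^3$ to $L^6$, and also from $L^{3/2}$ to $L^2$. The first bound shows that Picard's iteration converges in the norm $\sup_tt^{1/4}\|U\|_6$, to a solution of norm at most $C\zeta$. The second bound, with $\|U\otimes U\|_{3/2}\le\|U\|_2\|U\|_6$, keeps the iterates bounded in $L^2$. Using also $(E_\ve)$ with $q=r=3$, we obtain
\[
\|U(t)\|_3+t^{1/4}\|U(t)\|_6\le C\zeta,\qquad\|U(t)\|_2\le C\|f\|_2.
\]
In particular $\|U\otimes U\|_2\le Ct^{-1/4}$. So $U$ is the energy solution with $F=U\otimes U$, and $u=U$ by Lemma \ref{unique}. This also proves the bound $\sup_t\|u\|_2\le C\|u_0\|_2$ in the case of small energy.

Restarting \eqref{mild} at a time $t_0\ge0$ gives
\[
\|U(t)\|_6\le C(t-t_0)^{-1/2}\|U(t_0)\|_2+C\zeta\int_{t_0}^t(t-\tau)^{-3/4}(\tau-t_0)^{-1/4}\|U(\tau)\|_6\,d\tau.
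\]
Absorbing the integral in the norm $\sup_t(t-t_0)^{1/2}\|U(t)\|_6$ and taking $t_0=t/2$, we find
\begin{equation}
\|U(t)\|_6\le Ct^{-1/2}\|U(t/2)\|_2.
\label{six}
\end{equation}

\emph{Step 2: the rates.} Let $1/q_0=1-\ve$, so that $\beta=\frac12+\sigma(q_0,2)$. Splitting the integral in \eqref{mild} at $t/2$, we get
\[
\|U(t)-T(t,0)f\|_2\le Ct^{-\beta}\int_0^{t/2}\|U\|_2^{2-3\ve}\|U\|_6^{3\ve}\,d\tau+C\int_{t/2}^t(t-\tau)^{-3/4}\|U\|_2\|U\|_6\,d\tau.
\]
Suppose that $\|U(t)\|_2\le C(1+t)^{-a}$ for some $a\ge0$. By \eqref{six}, the first integrand is at most $C\tau^{-3\ve/2}(1+\tau)^{-2a}$. Hence
\begin{equation}
\|U(t)-T(t,0)f\|_2=O(t^{-\frac14-2a}+t^{-\beta}),
\label{boot}
\end{equation}
with a factor $\log t$ if the exponents coincide.

By $(E_\ve)$ and density, $T(t,0)f\to0$ in $L^2$. So the case $a=0$ of \eqref{boot} gives $\|U(t)\|_2\to0$.

Suppose now that $\|T(t,0)f\|_2=O(t^{-\nu})$ with $0<\nu\le\beta$. Starting from $a=0$, \eqref{boot} improves $a$ to $\min\{\nu,1/4\}$. If $\nu>1/4$, it then improves $a$ to $\min\{\nu,3/4\}$, and if $\nu>3/4$, to $\nu$. No logarithm occurs at the values $a=0,\frac14,\frac34$. Thus $\|U(t)\|_2=O(t^{-\nu})$, and \eqref{boot} holds with $a=\nu$.

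\emph{Step 3: the initial interval.} We return to the original time. To deduce \eqref{rate} and \eqref{diff}, it remains to prove
\begin{equation}
\|T(t,s)u(s)-T(t,0)u_0\|_2=O(t^{-\beta}).
\label{initial}
\end{equation}
Let $t\ge s+1$, $\psi\in L^2_\sigma$ and $z(\tau)=T(t,\tau)^*\psi$. By Lions' theorem applied backward in time, as in \cite[Propositions 3.1 and 3.2]{HS}, $z$ solves the adjoint equation in the energy class. The duals of $(E_\ve)$ give, for $\tau\le s$,
\[
\|z(\tau)\|_3\le C\|\psi\|_2,\qquad\|\nabla z(\tau)\|_{q_0'}\le C(t-s)^{-\beta}\|\psi\|_2,
\]
where $q_0'$ is the conjugate exponent of $q_0$. So $z$ is a test function on $[0,s]$, and
\[
\langle T(t,s)u(s)-T(t,0)u_0,\psi\rangle=\int_0^s\langle u\otimes u,\nabla z\rangle\,d\tau.
\]
Since $u\otimes u\in L^1(0,s;L^{q_0})$, this proves \eqref{initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, part 2]
Let $r=3/\gamma\in(3/2,2)$. Choose $s$ and $f=u(s)$ as in the preceding proof.

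If $u_0\in L^r$, we may also arrange that $f\in L^r$. Indeed,
\[
u=e^{t\Delta}u_0+\D(B_Vu+u\otimes u),\qquad B_Vu+u\otimes u\in L^1_{loc}([0,\infty);L^r),
\]
so $u(s)\in L^r$ for almost every $s$. From now on we measure time from $s$.

Let $Z_{\rho,b}$ have the norm $\sup_{t>0}t^b\|u(t)\|_{\rho,\infty}$. By part 1 and Lemma \ref{XZ}, $(I-H)^{-1}$ is bounded on $Z_{r,0}$ and on $Z_{3,0}$, uniformly in $s$. The operator $e^{t\Delta}P\dv$ has norm $O(t^{-1})$ from $L^{3/2,\infty}$ to $L^{3,\infty}$, and
\[
\int_0^t(t-\tau)^{-1}\big((t/\tau)^b-1\big)\,d\tau\le Cb\qquad(0\le b\le1/4).
\]
Hence $t^b\D t^{-b}-\D$ has norm $O(b)$. As in Proposition \ref{weighted}, $(I-H)^{-1}$ is bounded on $Z_{3,b}$ for some $b\in(0,1/4]$.

By \eqref{yam} and contraction, the equation
\[
U=(I-H)^{-1}\big(e^{t\Delta}f+\D(U\otimes U)\big)
\]
has a solution with norm at most $C\zeta$ in $Z_{3,0}$. Put $A=U/2$, so that $U\otimes U=B_AU$. For small $\zeta$, the series
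\[
S(\cdot)g=\sum_{j\ge0}\big((I-H)^{-1}H_A\big)^j(I-H)^{-1}e^{t\Delta}g
\]
converges in each of $Z_{r,0}$, $Z_{3,0}$ and $Z_{3,b}$ that contains $e^{t\Delta}g$. Moreover $U(t)=S(t)f$.

The linear operators $S(t)$ are uniformly bounded on $L^{r,\infty}$ and $L^{3,\infty}$, and hence on $L^2$ by real interpolation. For $g\in L^r\cap L^3$, the norm $\|S(t)g\|_{r,\infty}$ is bounded and $\|S(t)g\|_{3,\infty}=O(t^{-b})$. Interpolation gives $\|S(t)g\|_2=O(t^{-a})$ for some $a>0$. By density, $S(t)g\to0$ in $L^2$ for every $g\in L^2_\sigma$.

It remains to identify $U$ with $u$. Both $U$ and the energy solution of \eqref{lin} for the flow $V+A$, with data $f$, solve
\[
v=e^{t\Delta}f+H_Vv+H_Av
\]
in $L^\infty_{loc}([0,\infty);L^{2,\infty})$. This equation has at most one solution there, because $H_A$ has small norm and $H_V$ has small norm on short intervals. Thus $U$ is the energy solution of \eqref{forced} with $F=U\otimes U$, and Lemma \ref{unique} gives $u=U$.
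\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} Z. Bradshaw and D. Palmer, Singular stationary Navier--Stokes flows: examples and stability, arXiv:2606.22291.
\bibitem{DN} P. Deuring and J. Neustupa, An eigenvalue criterion for stability of a steady Navier--Stokes flow in $\R^3$, J. Math. Fluid Mech. 12 (2010), 202--242.
\bibitem{F} J. Favard, Sur les \'equations diff\'erentielles lin\'eaires \`a coefficients presque-p\'eriodiques, Acta Math. 51 (1928), 31--81.
\bibitem{HS} T. Hishida and M. E. Schonbek, Stability of time-dependent Navier--Stokes flow and algebraic energy decay, Indiana Univ. Math. J. 65 (2016), 1307--1346. Statement numbers refer to arXiv:1412.0204.
\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions, Invent. Math. 196 (2014), 233--265.
\bibitem{KPS} G. Karch, D. Pilarczyk and M. E. Schonbek, $L^2$-asymptotic stability of singular solutions to the Navier--Stokes system of equations in $\R^3$, J. Math. Pures Appl. 108 (2017), 14--40.
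\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984), 471--480.
\bibitem{Ko} H. Kozono, Asymptotic stability of large solutions with large perturbation to the Navier--Stokes equations, J. Funct. Anal. 176 (2000), 153--197.
\bibitem{JL} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.
\bibitem{PL} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.
\bibitem{MS} T. Miyakawa and M. E. Schonbek, On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$, Math. Bohem. 126 (2001), 443--455.
\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.
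\bibitem{Sa1} L. I. Sazonov, Justification of the linearization method in the flow problem, Russian Acad. Sci. Izv. Math. 45 (1995), 315--337.
\bibitem{Sa2} L. I. Sazonov, Stability of periodic solutions of Navier--Stokes equations in a three-dimensional exterior domain, Izv. Math. 67 (2003), 781--795.
\bibitem{SY} L. I. Sazonov and V. I. Yudovich, Stability of the stationary solutions to parabolic equations and Navier--Stokes systems in the whole space, Sibirsk. Mat. Zh. 29 (1988), 151--158.
\bibitem{S} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 88 (1985), 209--222.
\bibitem{Se} J. Serrin, On the stability of viscous fluid motions, Arch. Rational Mech. Anal. 3 (1959), 1--13.
\bibitem{W} M. Wiegner, Decay results for weak solutions of the Navier--Stokes equations on $\R^n$, J. London Math. Soc. 35 (1987), 303--313.
\bibitem{Y} M. Yamazaki, The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force, Math. Ann. 317 (2000), 635--675.
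\end{thebibliography}

\end{document}
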